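\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\kap}{\kappa}
\newcommand{\sig}{\sigma}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
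\newcommand{\dbl}{d_{\rm BL}}

\begin{document}

\title[Particle systems with selection: a short proof]{A short proof of the hydrodynamic limit for injection-branching-selection systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atar characterized the hydrodynamic limit of a system of diffusing particles with injection, branching and removal of the leftmost particle as the unique solution to a weak formulation of a free boundary problem. A short, self-contained proof of this theorem is given. After one integration in space, the complementarity condition of the weak formulation becomes a monotonicity property, and uniqueness follows from a single energy estimate, with no use of barriers. Existence and convergence are read off It\^o's formula, one sample point at a time. The H\"older conditions imposed on the data in the original theorem are not needed.
\end{abstract}

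\maketitle

\section{Introduction}

\subsection{Background and motivation}

Branching particle systems in which the population is culled from the left were introduced in \cite{bru06,bru07} to model natural selection. The best known example is the $N$-particle branching Brownian motion ($N$-BBM) \cite{mai16}, where each birth triggers the removal of the leftmost particle. Its hydrodynamic limit (HDL) solves a free boundary problem (FBP) whose free boundary is the left edge of the population \cite{dfps,bbp}. When particles are also injected, and the rates of injection and removal vary arbitrarily, this edge may be too irregular for a classical formulation. Atar \cite{ata25} replaced it by a measure that records where mass is removed. He proved that the resulting weak formulation has exactly one solution, and that this solution is the HDL.

The proof in \cite{ata25} has two substantial parts. Uniqueness is obtained by trapping every solution between discrete-time upper and lower barriers. This requires mass transport inequalities, two-sided Gaussian bounds, the theory of parabolic equations with measure data \cite{ama01}, and a delicate lower barrier with three small parameters. Convergence is obtained from tightness in Skorohod space, domination by a system without selection, first and second moment calculations for that system, and a measurable choice of random densities.

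The goal of this paper is to prove the same theorem without any of these ingredients. Apart from basic real analysis, we use only It\^o's formula, Doob's inequality and Prohorov's theorem.

\subsection{The weak formulation and the idea of the proof}

Suppose for now that the particles are Brownian and branch at rate $\kap$. Let $\al$ be the space-time distribution of the injected mass and $J_t$ the mass removed by time $t$. The weak formulation seeks a density $u\ge0$ and a removal measure $\beta$, with time marginal $dJ$, such that
\[
\pl_tu-\tfrac12\pl_x^2u-\kap u=\al-\beta,\qquad \beta(U>0)=0,\qquad\text{where}\quad U(x,t)=\int_{-\iy}^xu(y,t)dy.
\]
Let $G(x,t)$ be the rate at which mass is removed from $(-\iy,x]$. It never exceeds the total rate $J'_t$. If $U(x,t)>0$ then nothing is removed to the right of $x$, so $G(x,t)=J'_t$. Consequently, any two solutions satisfy
\[
(U^1-U^2)(G^1-G^2)\ge0.
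\]
The difference $W=U^1-U^2$ solves $\pl_tW-\frac12\pl_x^2W-\kap W=-(G^1-G^2)$. Multiplying by $W$ and integrating, we find that the unknown removal terms contribute with a favorable sign, and Gronwall's lemma gives $W=0$.

For convergence, we pass to a subsequence along which the data converge and countably many martingales tend to zero almost surely. The rest of the argument is deterministic. It consists of inserting three test functions into It\^o's formula or its limit: a constant controls the mass, a cutoff gives compactness, and the heat kernel produces the density.

\subsection{Related work}

\

\vspace{.5em}
\noindent{\it Particle systems with selection.}
The model, the weak formulation and the theorem are due to \cite{ata25}. So are the overall plan of combining compactness with PDE uniqueness, and the identity \eqref{ito}. The barrier method is presented in \cite{cdgp} and applied to the $N$-BBM in \cite{dfps}. For populations of constant size, B\'erard and Fr\'enais \cite{bf} avoid discrete-time barriers by a coupling with a branching process killed at a curve. Their argument takes as input a curve solving an inverse first-passage problem.

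\vspace{.5em}
\noindent{\it On obstacle problems.}
It is known that integration in space turns FBP of the present type into obstacle problems. See \cite{cccs06,cccs11} for the inverse first-passage problem, and \cite{bbp,bbnp} for the $N$-BBM and its radial analogue. Lemma \ref{lem:sign} below is the form this fact takes in the weak formulation.

\vspace{.5em}
\noindent{\it On the monotonicity method.}
Proving uniqueness by an energy estimate is classical for variational inequalities \cite{ls67,bre72}; see \cite{np92} for a version with a reflection measure. Among selection models, the closest precedent is the work of Atar, Mytnik and Wolansky \cite{amw}, continued in \cite{ams}. There, particles are removed where the density is largest, and uniqueness within a class of continuous densities follows by mollification from a monotone relation between $u$ and $\beta$. For removal from the left we use instead a monotone relation between their spatial primitives, and no regularity of $u$ has to be established.

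\subsection{Organization of the paper}

The model and the main result, Theorem \ref{th:main}, are presented in \S\ref{sec2}, which ends with a reduction to unit diffusion coefficient and finite time horizon. Uniqueness is proved in \S\ref{sec3}. Existence and convergence are proved in \S\ref{sec4}.

\subsection{Notation}

Let $\R_+=[0,\iy)$ and $Q_t=\R\times[0,t]$. We write $\calM_+(\R)$ for the finite positive Borel measures on $\R$, and $\lan f,\mu\ran=\int f\,d\mu$, $(f,g)=\int fg\,dx$. Weak convergence in $\calM_+(\R)$ is metrized by
\[
\dbl(\mu,\nu)=\sup\{|\lan f,\mu-\nu\ran|:|f|\le1,\ {\rm Lip}(f)\le1\}.
\]
The space $\calM_{+,\rm loc}(\R\times\R_+)$ consists of the positive measures that are finite on every $Q_T$, and convergence in it means weak convergence on every $Q_T$. The norm of $L_q=L_q(\R)$ is $\|\cdot\|_q$, and $\|f\|^*_T=\sup_{t\le T}|f(t)|$. For a function of $(x,t)$, a subscript $t$ denotes the section at time $t$, never a derivative. The class $C^{2,1}_b$ consists of those $\ph$ for which $\ph,\pl_t\ph,\pl_x\ph,\pl_x^2\ph$ are bounded and continuous, and $C^{2,1}_c$ of its compactly supported members. A bar denotes division by $N$, and $c$ is a constant that may change from line to line.

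Fix a smooth $g:\R\to[0,1]$ that equals $0$ on $[-1,1]$ and $1$ outside $(-2,2)$, and set $g_k(x)=g(x/k)$, $k\in\N$.

\section{Particle system model, weak formulation, and main result}\label{sec2}

\subsection{Particle system construction}

We recall the model of \cite{ata25}. It involves a branching rate $\kap\ge0$ and coefficients $\frb,\frc$.

\begin{assumption}\label{assn0}
$\frb\in C^1(\R)$, $\frc\in C^2(\R)$, and the functions $\frb$, $\frc$, $1/\frc$, $\frc'$ are bounded.
\end{assumption}

Particles carry labels $i=(j,k)\in\N\times\Z_+$, where $(j,0)$ is the root of the $j$th family and $(j,k)$ is its $k$th descendant in order of birth. Each label has its own Brownian motion $B^i$ and rate-$\kap$ Poisson process $\pi^i$. In the $N$th system, particle $i$ enters at a time $\sig^i$, moves according to
\[
dX^i_t=\frb(X^i_t)dt+\frc(X^i_t)dB^i_t,
\]
and is removed at a time $\tau^i\in[\sig^i,\iy]$. The rules are as follows.
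\begin{itemize}
\item The roots with $j\le N$ enter at time $0$, at random positions.
\item The other roots are injected at random positions and at distinct positive random times, finitely many in each bounded interval.
\item At each jump of $\pi^i$ in $(\sig^i,\tau^i]$, a new member of the family of $i$ enters at the current position of $i$.
\item At each of the random times $0<\eta^1<\eta^2<\cdots\uparrow\iy$, the leftmost particle is removed, if there is one. A particle entering at that very time is among the candidates, and ties are broken by a fixed order of the labels.
\end{itemize}
Since the birth rate is linear in the population size, finitely many particles enter in finite time. Let $J^N_t=\#\{l:\eta^l\le t\}$. The initial positions, the injection data, and all the $B^i$ and $\pi^i$ are mutually independent. The times $\eta^l$ may depend on them, provided that $B^i$ and $\hat\pi^i_t=\pi^i_t-\kap t$ are martingales in the filtration $\{\calF^N_t\}$ generated by the initial positions and the histories of the injections, of $J^N$, and of all the $B^i$ and $\pi^i$.

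The configuration, injection and removal measures are
\[
\xi^N_t=\sum_{i:\,\sig^i\le t<\tau^i}\delta_{X^i_t},\qquad
\al^N=\sum_{i=(j,0),\,j>N}\delta_{(X^i_{\sig^i},\sig^i)},\qquad
\beta^N=\sum_{i:\,\tau^i<\iy}\delta_{(X^i_{\tau^i},\tau^i)}.
\]
Put $m^N_t=\xi^N_t(\R)$ and $I^N_t=\al^N(Q_t)$. The selection rule implies that
\begin{equation}\label{left}
\xi^N_t(-\iy,x)=0\qquad\text{at every atom $(x,t)$ of $\beta^N$.}
\end{equation}

\subsection{Macroscopic data}

\begin{definition}\label{def:data}
A deterministic triple $(\xi_0,\al,J)$ is {\em admissible} if the following hold.

i. $\xi_0$ is a probability measure on $\R$, $\al\in\calM_{+,\rm loc}(\R\times\R_+)$, and $I_t:=\al(Q_t)$ is continuous with $I_0=0$.

ii. $J:\R_+\to\R_+$ is nondecreasing and absolutely continuous, with $J_0=0$.

iii. The solution of
\begin{equation}\label{mass}
m_t=1+\kap\int_0^tm_sds+I_t-J_t
\end{equation}
is positive for all $t$.
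\end{definition}

\begin{assumption}\label{assn1}
There is an admissible triple such that, in probability, $\bar\xi^N_0\to\xi_0$ in $\calM_+(\R)$, $\bar\al^N\to\al$ in $\calM_{+,\rm loc}(\R\times\R_+)$, and $\bar J^N\to J$ uniformly on compacts.
\end{assumption}

As $J$ is continuous, the last requirement is the same as convergence in the Skorohod topology.

\subsection{Weak FBP formulation and main result}

Let $\calL f=\frac12\frc^2f''+\frb f'+\kap f$, with formal adjoint $\calL^*$. The weak FBP is
\begin{equation}\label{fbp}
\begin{cases}
(i)\quad\ \ \pl_tu-\calL^*u=\al-\beta,\qquad u(\cdot,0)=\xi_0,\\
(ii)\quad\ \beta(U>0)=0,\qquad\text{where } U(x,t)=\int_{-\iy}^xu(y,t)dy,\\
(iii)\quad \beta(Q_t)=J_t\quad\text{for all }t.
\end{cases}
\end{equation}
A {\it solution} is a pair $(u,\beta)$ with $0\le u\in L_{1,\rm loc}(\R_+,L_q)$ for some $q\in(1,\iy)$ and $\beta\in\calM_{+,\rm loc}(\R\times\R_+)$, for which (ii) and (iii) hold, and (i) holds in the sense that
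\begin{equation}\label{weak}
-\int_0^\iy(\pl_t\ph_t+\calL\ph_t,u_t)dt=\lan\ph_0,\xi_0\ran+\int\ph\,d(\al-\beta),
\qquad\ph\in C_c^\iy(\R\times\R_+).
\end{equation}
Because $J$ is absolutely continuous, condition (ii) does not depend on the Borel version of $u$ that is chosen.

\begin{theorem}\label{th:main}
Under Assumptions \ref{assn0} and \ref{assn1}, the following hold.

i. Problem \eqref{fbp} has exactly one solution $(u,\beta)$. Moreover, $u\in L_{1,\rm loc}(\R_+,L_q)$ for every $q\in[1,\iy)$.

ii. For a suitable version of $u$, the measures $\xi_t(dx)=u(x,t)dx$, $t>0$, together with $\xi_0$, form a path $\xi\in C(\R_+,\calM_+(\R))$. In probability, $\bar\xi^N\to\xi$ uniformly on compacts (hence in $D(\R_+,\calM_+(\R))$) and $\bar\beta^N\to\beta$ in $\calM_{+,\rm loc}(\R\times\R_+)$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{ata25}. There it is also assumed that $\inf_tm_t>0$, that $I$ and $J$ are H\"older continuous, and that either $\al(dx,dt)\le c\,dx\,dI_t$ or the H\"older exponent of $I$ exceeds $1/2$.
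\end{remark}

\subsection{Two reductions}\label{sec:red}

First, we may take $\frc=1$, by the standard Lamperti transformation. Changing the signs of $\frc$ and the $B^i$ if necessary, assume $\frc>0$. Then $\Lambda(x)=\int_0^xdy/\frc(y)$ is an increasing, bi-Lipschitz $C^3$ diffeomorphism of $\R$. By It\^o's formula, the processes $\Lambda(X^i)$ form a particle system of the same kind, with diffusion coefficient $1$ and bounded $C^1$ drift $(\frb/\frc-\frc'/2)\circ\Lambda^{-1}$. Its operator $\tilde\calL$ satisfies $\calL(f\circ\Lambda)=(\tilde\calL f)\circ\Lambda$. Pushing measures forward by $\Lambda$ preserves weak convergence, the $L_q$ classes of densities, the functions $I,J,m$, and condition \eqref{fbp}(ii). Since \eqref{weak} extends to $\ph\in C^{2,1}_c$ by approximation, it also maps the solutions of one problem bijectively onto those of the other. So from now on
\[
\calL f=\tfrac12f''+\frb f'+\kap f.
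\]
Note that
\begin{equation}\label{cut}
|\calL g_k-\kap g_k|\le ck^{-1}1_{[-2k,2k]}.
\end{equation}

Second, we may work on a fixed interval $[0,T]$. Define a {\it solution on $[0,T]$} as above, with $u$ and $\beta$ given on $Q_T$ and test functions in $C_c^\iy(\R\times[0,T))$. A pair is a solution if and only if its restriction to every $Q_T$ is one. Once existence and uniqueness are known on each $[0,T]$, the solutions for different $T$ are consistent and define the unique global solution. The convergence statements concern bounded time intervals only. Thus $T$ is fixed in what follows, and constants may depend on it.

\section{Uniqueness via monotonicity}\label{sec3}

\begin{theorem}\label{th:uniq}
For admissible data, \eqref{fbp} has at most one solution on $[0,T]$.
\end{theorem}

\subsection{Preliminary lemmas}

The first lemma shows that a solution has finite mass, so that bounded test functions can be used.

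\begin{lemma}\label{lem:int}
Let $(u,\beta)$ be a solution on $[0,T]$. Then $\|u_t\|_1\le c$ for a.e.\ $t$. Moreover, if $f$ is smooth and $f,f',f''$ are bounded, then for a.e.\ $t$,
\begin{equation}\label{int}
(f,u_t)=\lan f,\xi_0\ran+\int_0^t(\calL f,u_s)ds+\int_{Q_t}f\,d(\al-\beta).
\end{equation}
\end{lemma}

\begin{proof}
For compactly supported $f$, \eqref{int} follows from \eqref{weak} on taking $\ph=f(x)\psi(t)$ with $\psi\in C_c^\iy([0,T))$ arbitrary. Apply it to $f_k=1-g_k$. By \eqref{cut}, $\calL f_k-\kap f_k$ is bounded, uniformly in $k$, in the space dual to $L_q$. Hence for a.e.\ $t$,
\[
(f_k,u_t)\le1+I_T+c\int_0^T\|u_s\|_qds+\kap\int_0^t(f_k,u_s)ds.
\]
The lemmas of Gronwall and Fatou give the bound on $\|u_t\|_1$. For general $f$, apply \eqref{int} to $f_kf$ and use dominated convergence.
\end{proof}

By \eqref{fbp}(iii) we can disintegrate $\beta(dx,dt)=\beta_t(dx)dt$ with $\beta_t(\R)=J'_t$. Let
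\[
G(x,t)=\beta_t(-\iy,x].
\]

\begin{lemma}\label{lem:sign}
Any two solutions satisfy $(U^1-U^2)(G^1-G^2)\ge0$ a.e.\ on $Q_T$.
\end{lemma}

\begin{proof}
For a.e.\ $t$, condition \eqref{fbp}(ii) gives $\beta^1_t\{y:U^1(y,t)>0\}=0$. Fix such a $t$ and suppose $U^1(x,t)>U^2(x,t)$. Then $U^1(y,t)>0$ for all $y\ge x$, so $\beta^1_t[x,\iy)=0$ and $G^1(x,t)=J'_t\ge G^2(x,t)$. The case $U^1<U^2$ is symmetric.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
Given two solutions, put $w=u^1-u^2$, $W=U^1-U^2$ and $D=G^1-G^2$. For a.e.\ $t$ we have $|W|\le\|w_t\|_1\le c$ and $|D|\le J'_t$. Let a superscript $\eps$ denote convolution in $x$ with a standard mollifier $\zeta_\eps$, so that $\pl_xW^\eps=w^\eps$. Apply \eqref{int} to both solutions with $f(y)=\int_{-\iy}^{x-y}\zeta_\eps(z)dz$, and subtract. For every $x$ and a.e.\ $t$, this gives
\[
W^\eps(x,t)=\int_0^t\Big[\tfrac12\pl_xw^\eps-(\frb w)^\eps+\kap W^\eps-D^\eps\Big](x,s)\,ds.
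\]
The bracket is bounded by $c_\eps+J'_s$, so the chain rule in $t$ applies to $(W^\eps)^2$. Multiply by $\rho(x)=e^{-|x|}$, integrate in $x$, and integrate the term containing $\pl_xw^\eps$ by parts. For a.e.\ $t$ we obtain
\begin{align*}
\int_\R(W^\eps_t)^2\rho\,dx
&=\int_{Q_t}\Big[-(w^\eps)^2+({\rm sgn}\,x-2\frb)W^\eps w^\eps+2\kap(W^\eps)^2\Big]\rho\,dx\,ds\\
&\quad+2\int_{Q_t}W^\eps\Big[\frb w^\eps-(\frb w)^\eps-D^\eps\Big]\rho\,dx\,ds.
\end{align*}
On completing the square, the first bracket is seen to be at most $C(W^\eps)^2$, where $C=(\frac12+\|\frb\|_\iy)^2+2\kap$.

Now let $\eps\to0$. Both $\frb w^\eps$ and $(\frb w)^\eps$ tend to $\frb w$ in $L_1(Q_T)$. Also, $W^\eps\to W$ and $D^\eps\to D$ a.e., with $|W^\eps|\le c$ and $|D^\eps|\le J'_s$. Therefore $E(t)=\int W_t^2\rho\,dx$ satisfies, for a.e.\ $t$,
\[
E(t)\le C\int_0^tE(s)ds-2\int_{Q_t}WD\rho\,dx\,ds\le C\int_0^tE(s)ds,
\]
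the last step by Lemma \ref{lem:sign}. Gronwall's lemma yields $W=0$, hence $u^1=u^2$ a.e. Then \eqref{weak} gives $\beta^1=\beta^2$ on $\R\times[0,T)$, and neither measure charges $\R\times\{T\}$.
\end{proof}

\section{Convergence}\label{sec4}

Assumptions \ref{assn0} and \ref{assn1} are in force throughout this section. Probability enters only through Lemma \ref{lem:ito}. Lemmas \ref{lem:comp}--\ref{lem:compl} concern a single sample point.

\subsection{Limit points and the parabolic equation}

\begin{lemma}\label{lem:ito}
For $\ph\in C^{2,1}_b(Q_T)$ and $t\le T$,
\begin{equation}\label{ito}
\lan\ph_t,\bar\xi^N_t\ran=\lan\ph_0,\bar\xi^N_0\ran+\int_0^t\lan(\pl_s+\calL)\ph_s,\bar\xi^N_s\ran ds+\int_{Q_t}\ph\,d(\bar\al^N-\bar\beta^N)+\bar M^{N,\ph}_t,
\end{equation}
where $\|\bar M^{N,\ph}\|^*_T\to0$ in probability.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\ph(X^i_s,s)$ on $[\sig^i,t\wedge\tau^i]$ and sum over the $i$ with $\sig^i\le t$. With $\chi^i_s=1_{\{\sig^i<s\le\tau^i\}}$, the terminal values add up to $\lan\ph_t,\xi^N_t\ran+\int_{Q_t}\ph\,d\beta^N$, and the initial values to
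\[
\lan\ph_0,\xi^N_0\ran+\int_{Q_t}\ph\,d\al^N+\sum_i\int_0^t\chi^i_s\,\ph(X^i_s,s)d\pi^i_s.
\]
Compensating the $\pi^i$ gives \eqref{ito} with
\[
M^{N,\ph}_t=\sum_i\int_0^t\chi^i_s\big[\pl_x\ph(X^i_s,s)dB^i_s+\ph(X^i_s,s)d\hat\pi^i_s\big].
\]
The martingales $B^i,\hat\pi^i$ are pairwise orthogonal, so this is a local martingale with predictable quadratic variation at most $c\int_0^tm^N_sds$. Let $K=e^{\kap T}(I_T+2)$ and $\theta=\inf\{t:\bar m^N_t\ge K\}$. By Doob's inequality,
\[
\E\big[(\|\bar M^{N,\ph}\|^*_{T\wedge\theta})^2\big]\le c/N.
\]
It remains to check that $\PP(\theta\le T)\to0$. By \eqref{ito} with $\ph=1$ and Gronwall's lemma,
\[
\bar m^N_{T\wedge\theta}\le e^{\kap T}\big(1+\bar I^N_T+\|\bar M^{N,1}\|^*_{T\wedge\theta}\big).
\]
The right side tends in probability to $e^{\kap T}(1+I_T)<K$, which proves the claim.
\end{proof}

Let $\calD$ be a countable set consisting of the constant $1$, the functions $g_k$, and a subset of $C^{2,1}_c(Q_T)$ that is dense in it for the norm of $C^{2,1}_b$. By Assumption \ref{assn1}, Lemma \ref{lem:ito} and a diagonal argument, every subsequence has a further subsequence along which, almost surely,
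\begin{equation}\label{good}
\begin{gathered}
\bar\xi^N_0\to\xi_0,\qquad\bar\al^N\to\al\ \text{ weakly on }Q_T,\qquad\|\bar J^N-J\|^*_T\to0,\\
\|\bar M^{N,\ph}\|^*_T\to0\quad\text{for all }\ph\in\calD.
\end{gathered}
\end{equation}
Until \S\ref{sec:end}, fix a subsequence and a sample point for which \eqref{good} holds, along with \eqref{left} and with \eqref{ito} for all $\ph\in\calD$. Since $I$ is continuous and the $\bar I^N$ are monotone, we also have $\|\bar I^N-I\|^*_T\to0$.

\begin{lemma}\label{lem:comp}
Along a further subsequence, $\sup_{t\le T}\dbl(\bar\xi^N_t,\xi_t)\to0$ and $\bar\beta^N\to\beta$ weakly on $Q_T$, for some $\xi\in C([0,T],\calM_+(\R))$ and some $\beta$ satisfying \eqref{fbp}(iii). Moreover, for all $\ph\in C^{2,1}_b(Q_T)$ and $t\le T$,
\begin{equation}\label{lim}
\lan\ph_t,\xi_t\ran=\lan\ph_0,\xi_0\ran+\int_0^t\lan(\pl_s+\calL)\ph_s,\xi_s\ran ds+\int_{Q_t}\ph\,d(\al-\beta).
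\end{equation}
\end{lemma}

\begin{proof}
Step 1: mass. Up to and including the first time $\tau$ at which $m^N=0$, every removal attempt succeeds, so $\beta^N(Q_t)=J^N_t$ for $t\le\tau$. Subtract \eqref{mass} from \eqref{ito} with $\ph=1$. Gronwall's lemma gives $\|\bar m^N-m\|^*_{T\wedge\tau}\to0$. As $\min_{[0,T]}m>0$, it follows that $\tau>T$ for large $N$. Thus $\bar m^N_t\to m_t$ and $\bar\beta^N(Q_t)\to J_t$ uniformly on $[0,T]$.

Step 2: tails. Take $\ph=g_k$ in \eqref{ito} and move the $\bar\beta^N$ term to the left side. By \eqref{cut}, Step 1 and Gronwall's lemma,
\[
\limsup_N\,\sup_{t\le T}\Big(\lan g_k,\bar\xi^N_t\ran+\int_{Q_t}g_k\,d\bar\beta^N\Big)
\le e^{\kap T}\Big(\lan g_k,\xi_0\ran+\int_{Q_T}g_k\,d\al+\frac ck\Big).
\]
The right side vanishes as $k\to\iy$, and each single system occupies a bounded region during $[0,T]$. Hence the families $\{\bar\xi^N_t\}_{N,t}$ and $\{\bar\beta^N\}_N$ are tight, and their masses are bounded. By Prohorov's theorem we may pass to a subsequence along which $\bar\beta^N\to\beta$ and $\bar\xi^N_s(dx)ds\to\nu$ weakly on $Q_T$. By Step 1, the time marginals of $\beta$ and $\nu$ are $dJ_s$ and $m_sds$.

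Step 3: the limit path. Let $t_N\to t$ and $\ph\in\calD$. The time marginals of $\al,\beta,\nu$ have no atoms. So the right side of \eqref{ito}, evaluated at $t_N$, converges to
\[
\lan\ph_0,\xi_0\ran+\int_{Q_t}(\pl_s+\calL)\ph\,d\nu+\int_{Q_t}\ph\,d(\al-\beta).
\]
This number therefore equals $\lan\ph_t,\mu\ran$ for every limit point $\mu$ of the relatively compact sequence $\bar\xi^N_{t_N}$. The functions $\ph_t$, $\ph\in\calD$, separate finite measures, so $\mu$ is determined by $t$. Call it $\xi_t$.

We have shown that $\bar\xi^N_{t_N}\to\xi_t$ whenever $t_N\to t$. This implies that $\xi$ is continuous: given $s_n\to t$, choose $N_n\uparrow\iy$ with $\dbl(\bar\xi^{N_n}_{s_n},\xi_{s_n})<1/n$. By compactness of $[0,T]$, it then implies that the convergence is uniform. In particular $\nu=\xi_s(dx)ds$, which proves \eqref{lim} for $\ph\in\calD$. The identity extends to $C^{2,1}_c$ by density, and to $C^{2,1}_b$ on replacing $\ph$ by $(1-g_k)\ph$ and letting $k\to\iy$.
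\end{proof}

\begin{lemma}\label{lem:dens}
There is a Borel function $u\ge0$ on $Q_T$ such that $\xi_t(dx)=u(x,t)dx$ for every $t\in(0,T]$, and $\int_0^T\|u_t\|_qdt<\iy$ for every $q\in[1,\iy)$.
\end{lemma}

\begin{proof}
Let $p_r(x)=(2\pi r)^{-1/2}e^{-x^2/2r}$. Fix $t>0$ and $f\in C_c^\iy(\R)$. Use \eqref{lim} with $\ph_s=p_{t-s}*f$ for $s\le t$, continued affinely in $s$ beyond $t$. Then $(\pl_s+\calL)\ph=\frb\pl_x\ph+\kap\ph$ on $Q_t$. Since $\al$ and $\beta$ do not charge $\R\times\{t\}$, Fubini's theorem gives $\lan f,\xi_t\ran=(f,u_t)$, where
\begin{align*}
u(y,t)&=\int_\R p_t(x-y)\xi_0(dx)
+\int_0^t\!\!\int_\R\big[\frb(x)p'_{t-s}(x-y)+\kap p_{t-s}(x-y)\big]\xi_s(dx)ds\\
&\quad+\int_{\R\times[0,t)}p_{t-s}(x-y)(\al-\beta)(dx,ds).
\end{align*}
To justify this and to estimate $u$, put $\gamma=\frac12-\frac1{2q}\in[0,\frac12)$. By scaling, $\|p_r\|_q=cr^{-\gamma}$ and $\|p'_r\|_q=cr^{-\gamma-1/2}$. By Minkowski's integral inequality, the above expression, with all integrands and measures replaced by their absolute values, has $L_q$ norm at most
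\[
c\Big(t^{-\gamma}+\int_0^t(t-s)^{-\gamma-1/2}ds+\int_{[0,t)}(t-s)^{-\gamma}d(I+J)_s\Big).
\]
For $q=1$ this is finite for every $t$, which justifies the use of Fubini's theorem. For every $q<\iy$ it is integrable over $t\in(0,T]$, by Tonelli's theorem. Finally, set $u=0$ at $t=0$ and wherever the formula fails to converge absolutely or is negative. For each $t>0$ this affects only a null set of $y$.
\end{proof}

\subsection{Limit points and the complementarity condition}

\begin{lemma}\label{lem:compl}
The pair $(u,\beta)$ satisfies $\beta(U>0)=0$.
\end{lemma}

\begin{proof}
Let $h(z)=\min(z^+,1)$ and $H(x,t)=\int h(x-y)\xi_t(dy)$, and define $H^N$ in the same way from $\bar\xi^N_t$. The function $H$ is bounded and continuous, and $|H-H^N|\le\sup_{t\le T}\dbl(\bar\xi^N_t,\xi_t)\to0$. By \eqref{left}, $H^N$ vanishes at the atoms of $\beta^N$. Hence
\[
\int_{Q_T}H\,d\beta=\lim_N\int_{Q_T}H\,d\bar\beta^N=\lim_N\int_{Q_T}(H-H^N)\,d\bar\beta^N=0.
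\]
If $U(x,t)>0$ then $\xi_t(-\iy,x)>0$, and so $H(x,t)>0$. The claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:end}

Taking $t=T$ in \eqref{lim} gives \eqref{weak} for test functions in $C_c^\iy(\R\times[0,T))$. Lemmas \ref{lem:comp}--\ref{lem:compl} thus show that $(u,\beta)$ is a solution on $[0,T]$, with $u\in L_1([0,T],L_q)$ for all $q\in[1,\iy)$. By Theorem \ref{th:uniq} it is the only solution. The continuous path $\xi$ is determined by $u$. So the limit $(\xi,\beta)$ in Lemma \ref{lem:comp} depends neither on the sample point nor on the subsequences chosen.

That lemma applies to any subsequence of one satisfying \eqref{good}. Therefore \eqref{good} implies that $\bar\xi^N\to\xi$ uniformly on $[0,T]$ and $\bar\beta^N\to\beta$ weakly on $Q_T$, with no further extraction. Every subsequence thus has a further subsequence along which this convergence holds almost surely, and convergence in probability follows. In view of \S\ref{sec:red}, the theorem is proved.
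\qed

\begin{thebibliography}{99}

\bibitem{ama01}
H.~Amann. Linear parabolic problems involving measures. {\em Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.}, 95(1):85--119, 2001.

\bibitem{ata25}
R.~Atar. A weak formulation of free boundary problems and its application to hydrodynamic limits of particle systems with selection. {\em Ann. Probab.}, 53(5):1825--1856, 2025. arXiv:2011.07535.

\bibitem{ams}
R.~Atar, L.~Mytnik, and D.~T. Schickentanz. Trimmed branching Brownian motion with discontinuous drift. arXiv:2611.26579, 2026.

\bibitem{amw}
R.~Atar, L.~Mytnik, and G.~Wolansky. Trimmed branching random walk and a free obstacle problem. arXiv:2601.21054, 2026.

\bibitem{bf}
J.~B\'erard and B.~Fr\'enais. Hydrodynamic limit of $N$-branching Markov processes. arXiv:2311.12453, 2023.

\bibitem{bbnp}
J.~Berestycki, \'E.~Brunet, J.~Nolen, and S.~Penington. A free boundary problem arising from branching Brownian motion with selection. {\em Trans. Amer. Math. Soc.}, 374(9):6269--6329, 2021.

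\bibitem{bbp}
J.~Berestycki, \'E.~Brunet, and S.~Penington. Global existence for a free boundary problem of Fisher--KPP type. {\em Nonlinearity}, 32(10):3912, 2019.

\bibitem{bre72}
H.~Br\'ezis. Probl\`emes unilat\'eraux. {\em J. Math. Pures Appl.}, 51:1--168, 1972.

\bibitem{bru06}
\'E.~Brunet, B.~Derrida, A.~H. Mueller, and S.~Munier. Noisy traveling waves: effect of selection on genealogies. {\em Europhys. Lett.}, 76(1):1, 2006.

\bibitem{bru07}
\'E.~Brunet, B.~Derrida, A.~H. Mueller, and S.~Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. {\em Phys. Rev. E}, 76(4):041104, 2007.

\bibitem{cdgp}
G.~Carinci, A.~De~Masi, C.~Giardin\`a, and E.~Presutti. {\em Free Boundary Problems in PDEs and Particle Systems}. Springer, 2016.

\bibitem{cccs11}
X.~Chen, L.~Cheng, J.~Chadam, and D.~Saunders. Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions. {\em Ann. Appl. Probab.}, 21(5):1663--1693, 2011.

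\bibitem{cccs06}
L.~Cheng, X.~Chen, J.~Chadam, and D.~Saunders. Analysis of an inverse first passage problem from risk management. {\em SIAM J. Math. Anal.}, 38(3):845--873, 2006.

\bibitem{dfps}
A.~De~Masi, P.~A. Ferrari, E.~Presutti, and N.~Soprano-Loto. Hydrodynamics of the $N$-BBM process. In {\em Stochastic Dynamics out of Equilibrium}, pages 523--549. Springer. arXiv:1707.00799.

\bibitem{ls67}
J.-L. Lions and G.~Stampacchia. Variational inequalities. {\em Comm. Pure Appl. Math.}, 20:493--519, 1967.

\bibitem{mai16}
P.~Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. {\em Probab. Theory Related Fields}, 166(3):1061--1173, 2016.

\bibitem{np92}
D.~Nualart and \'E.~Pardoux. White noise driven quasilinear SPDEs with reflection. {\em Probab. Theory Related Fields}, 93:77--89, 1992.

\end{thebibliography}

\end{document}
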